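# The Critical Equation of State of O(N) Models at Order ε³ and the Chiral Phase Transition

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the universal equation of state of the $O(N)$ model through third order in $\epsilon=4-d$, for all $N$ and throughout the critical region. For $N>1$ the complete scaling function was previously known to second order. The result is a parametric representation built from Clausen functions and a few quadratures. We show that the Goldstone divergences cancel on the coexistence curve and that the remaining logarithms exponentiate through three loops. Third order series follow for the amplitude ratios $R_\chi$ and $R_4^+$ and for the slope of the scaling function at $T_c$. We evaluate them for $N=4$, the case relevant to two flavor QCD.

## 1 Critical equation of state

If the chiral transition of QCD with two massless flavors is continuous, it is expected to lie in the three-dimensional $O(4)$ universality class [1]. The condensate plays the role of a magnetization $M$, and the quark mass that of a magnetic field $H$. For small reduced temperature $t$, and in suitable units,

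$$H=M^\delta f(x),\qquad x=tM^{-1/\beta},\qquad f(0)=1,\quad f(-1)=0 .\tag{1.1}$$

Jungnickel and Wetterich [2] computed $f$ from a truncated flow equation and connected it to meson physics at zero temperature. They noted that the truncation error is hard to estimate. Their perturbative benchmark was the $O(\epsilon^2)$ result of Brézin, Wallace and Wilson [3], which departs visibly from their curve above $T_c$.

Numerical knowledge of $f$ has since improved through simulations [4], parametric approximations [5] and the derivative expansion [6]. To our knowledge, the controlled expansions of the whole function still stop at $O(\epsilon^2)$ and $O(1/N)$ [7]. The third order in $\epsilon$ is known for $N=1$ [8] and for the first small-field coefficients in the symmetric phase [9]. Three-loop amplitudes at $H=0$ are known at fixed $d=3$ [10].

Two difficulties arise for $N>1$:

- The three-loop graphs depend on two masses, those of the sigma and the pions.
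- Perturbation theory is infrared singular at $x=-1$, where $f$ has to be normalized.

Our main result is the scaling function through $O(\epsilon^3)$. It is given by Eqs. (2.4) and (2.5), with the potential of sections 3 and 4 and the normalization (6.4). Its universal amplitudes are collected in Eqs. (7.4) and (7.5).

The three-loop potential in four dimensions was obtained by Martin [11] and, analytically, by Kniehl, Pikelner and Veretin [12]. We rederive the required integrals in a compact form, using the subtractions of Martin and Robertson [13]. The new results are the scaling function at the fixed point, its continuation to the coexistence curve, and the amplitudes. All expansions are meant order by order in $\epsilon$.

## 2 Scaling form of the effective potential

Consider the Lagrangian $\frac12(\partial\phi)^2+\frac t2\phi^2+\frac u8(\phi^2)^2$ in minimal subtraction at the scale $\mu=1$. We write $e=\epsilon/2$, $n=N-1$ and $\zeta_k=\zeta(k)$, and normalize the loop measure as $d^dq/[\pi^{d/2}\Gamma(1+e)]$.

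In a constant background the squared sigma and pion masses are

$$S=t+3w,\qquad P=t+w,\qquad w=u\phi^2/2 .$$

Let $U(t,w)$ be $u$ times the effective potential. Up to normalizations, $M^2=w$ and $H/M=h\equiv\partial_wU$.

We use the fixed point coupling $u$ as expansion parameter. The three-loop renormalization group functions [14] give

$$\begin{aligned}
\epsilon&=(N+8)u-(9N+42)u^2+\Big[\tfrac{33N^2+922N+2960}{8}+12(5N+22)\zeta_3\Big]u^3,\\
\alpha&=\tfrac{4-N}{2}u-\tfrac{N^2+6N+56}{4}u^2-\Big[\tfrac{2N^3+33N^2-202N-1768}{16}-6(5N+22)\zeta_3\Big]u^3,\\
\gamma&=1+(N+2)\Big[\tfrac u2+\tfrac{N-4}{4}u^2+\tfrac{2N^2+17N+194}{16}u^3\Big],
\end{aligned}\tag{2.1}$$

and $2\beta=2-\alpha-\gamma$. Terms of order $u^4$ are dropped throughout.

At the fixed point, the renormalization group equation and dimensional analysis combine to

$$t\,\partial_tU+2\beta w\,\partial_wU=(2-\alpha)U+bt^2 .\tag{2.2}$$

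The last term comes from the vacuum energy beta function $\beta_v$ [15]:

$$b=2\nu u\beta_v=N\Big[\tfrac u4+\tfrac{N+2}{8}u^2+\tfrac{(N+2)(2N-3)}{32}u^3\Big].$$

By (2.2) it suffices to know $U$ on one curve. We take $S=1$, $P=p$ and set $\Delta=1-p$. Scaling extends this curve to a representation of Josephson–Schofield type [16],

$$t=R\,\frac{3p-1}{2},\qquad w=R^{2\beta}\,\frac\Delta2,\qquad h=R^\gamma h(p).\tag{2.3}$$

On the curve $R=1$ one has $U'\equiv dU/dp=(3\partial_tU-h)/2$. Eliminating $\partial_tU$ from (2.2) yields

$$y(p)\equiv\Big[1-\tfrac32(1-2\beta)\Delta\Big]h(p)=3(2-\alpha)U+(1-3p)U'+\tfrac34b(1-3p)^2 .\tag{2.4}$$

The symmetric phase at $H=0$ corresponds to $p=1$, and the critical isotherm to $p=1/3$. If $p_c$ denotes the coexistence curve, the scaling function is

$$x=\frac{3p-1}{1-3p_c}\Big(\frac{1-p_c}{\Delta}\Big)^{1/2\beta},\qquad f=\frac{h(p)}{h(1/3)}\Big(\frac{2}{3\Delta}\Big)^{\gamma/2\beta}.\tag{2.5}$$

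## 3 The loop expansion

We expand

$$U(p)=\tfrac12\Delta-\tfrac58\Delta^2+uV_1+u^2V_2+u^3V_3 .$$

Since $e=O(u)$, we need $V_1$ through $O(e^2)$, $V_2$ through $O(e)$, and $V_3$ at $e=0$.

All integrals below have their subdivergences and overall divergence subtracted as in section II of [13]. Their arguments are squared masses.

- $A(s)=s[\ell(s)-1]/(1-e)$ is the tadpole, with $\ell(s)=(1-s^{-e})/e$.
- $I$ and $E$ consist of two vertices joined by three and four lines.
- $G(s;a,b;c,d)$ consists of the bubbles $(a,b)$ and $(c,d)$, closed by a line $s$. We set $K=\partial_sG$.
- $T$ is the tetrahedron.

The quartic vertex is $u(\delta_{ab}\delta_{cd}+2\text{ permutations})$. The cubic vertices are $3u\phi$ for $\sigma\sigma\sigma$ and $u\phi$ for $\sigma\pi\pi$, with $u\phi^2=\Delta$. Write $A_S=A(1)$, $A_P=A(p)$ and $I(p)=I(1,p,p)$. Contracting indices gives

$$\begin{aligned}
V_1&=v(1)+n\,v(p),\qquad v(s)=\frac{s^2[2\ell(s)-3+e]}{4(1-e)(2-e)},\\
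V_2&=\tfrac18\big[3A_S^2+2nA_SA_P+n(n+2)A_P^2\big]-\tfrac\Delta4\big[3I(1)+nI(p)\big].
\end{aligned}\tag{3.1}$$

With $L=\ln p$, the six three-loop topologies give

$$\begin{aligned}
16V_3={}&nL\Pi_P^2-\big[3E_0+2nE_1+n(n+2)E_2\big]\\
&-2\Delta\big[\Pi_S\big(9I_\sigma(1)+nI_\sigma\big)+2n\Pi_PI_\pi\big]\\
&+2\Delta\big[27G_0+6nG_a+n(n+2)G_b+4nG_c\big]\\
&+\Delta^2\big[81K_0+18nK_a+n^2K_b+4nK_c\big]-2n\Delta^2\,\mathcal T .
\end{aligned}\tag{3.2}$$

Here $\Pi_S=3A_S+nA_P$ and $\Pi_P=A_S+(n+2)A_P$. The functions $I_\sigma$ and $I_\pi$ are the derivatives of $I(1,p,p)$ in its first and second argument. Further, $E_1=E(1,1,p,p)$, $E_2=E(p,p,p,p)$ and

$$G_a=G(1;1,1;p,p),\qquad G_b=G(1;p,p;p,p),\qquad G_c=G(p;1,p;1,p),$$

with the same labels for $K$. A subscript $0$ on $E,G,K,T$ means that all masses equal one.

The tetrahedra contribute $-2\Delta^2[27T_0+n(4T_3+T_4)]$ to $16V_3$, where $T_k$ has a pion loop of length $k$. In (3.2) we kept only

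$$\mathcal T(p)=4T_3+T_4-5T_0 .$$

The remainder is a multiple of $u^3w^2$ in $U$. It is removed by $t\to zt$, $w\to w/z$ with $z=1+O(u^3)$, and so does not affect $f$.

## 4 Differential equations for the two-mass integrals

### One-mass input

We use the known values [12, 13]

$$E_2=p^2\big(-\tfrac1{12}-\tfrac{35}2L+11L^2-2L^3\big),\qquad E_1(0)=\tfrac83\zeta_3-\tfrac{89}{24},$$

$$G_0=-\tfrac{97}3+12\lambda+6\zeta_3,\qquad K_0=\tfrac53-2\lambda-2\zeta_3,$$

where $\lambda=\frac2{\sqrt3}\mathrm{Cl}_2(\pi/3)=1.171954$.

### Two loops

Integration by parts [17] in the bubble $(a,b)$, followed by subtraction, gives exactly in $e$

$$[2a\partial_a+(a+b-s)\partial_b]I=(1-2e)I-\ell(b)[A(a)-A(s)]-A(b)-2A(s)+a+b+s .$$

Set $r=4p-1$ and $\ell=\ell(p)$. For $a=b=p$ and $s=1$ the solution is

$$(1-e)(1-2e)I(p)=rj_e+(1+2p)(e-\tfrac52)+4p\ell+(\tfrac12-p)\ell^2,\tag{4.1}$$

$$rj_e'+(2+4e)j_e=-p^{-1-e}\ell .$$

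Vacuum integrals are analytic for $p>0$, so regularity at $p=1/4$ fixes $j_e=j+ej_1+\dots$. Put $p=1/[4\sin^2(\varphi/2)]$ and $\mathrm{Ls}_3(\theta)=-\int_0^\theta\ln^2(2\sin\frac s2)\,ds$. Then

$$j=2\tan\tfrac\varphi2\;\mathrm{Cl}_2(\varphi),\qquad j_1=\tan\tfrac\varphi2\,\big[2\mathrm{Ls}_3(\pi-\varphi)-\mathrm{Ls}_3(2\pi-2\varphi)\big]-j\ln r ,$$

continued analytically to $p<1/4$. In particular $j(1)=\lambda$ and $j_1(1)\equiv\lambda_1=-2.018788$. At $e=0$,

$$I_\sigma=(2p-1)j+\tfrac12(L^2-1),\qquad I_\pi=j-\tfrac12(L-1)^2 .$$

At three loops we also need

$$\begin{aligned}
&k=2\mathrm{Cl}_3(\varphi)+\tfrac13\zeta_3,\qquad \Theta=\tfrac83\zeta_3+\int_0^p\frac{\ln^2s}{1-s}\,ds,\\
&W=Lj-k-\tfrac13L^3+3\zeta_3-\Theta,\qquad rm'+2m=\frac{3L^2}{2\Delta}+\frac{3\lambda}{p},
\end{aligned}\tag{4.2}$$

with $m$ regular at $p=1/4$. Note that $k'=j/p$.

### Four lines

A Mellin–Barnes representation of the pion bubble gives $E_1$ the kernel

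$$-\frac{4\pi^3p^s\cos\pi s}{s(s-1)(s-2)\sin^3\pi s}$$

at $e=0$. The poles at integers $s\ge3$ are unaffected by the subtractions. Each contributes $2\partial_s^2[p^s/(s(s-1)(s-2))]$. Their sum is $\Delta^2\Theta$, up to terms $p^iL^l$ with $i\le2$.

These remaining terms are fixed by four conditions: the scale dependence (Eq. (4.17) of [13]), symmetry in the two masses, the values at $p=0$ and $p=1$, and the fact that order $p$ carries at most one logarithm. This gives

$$E_1=\Delta^2\Theta-\tfrac{89}{24}(1+p^2)+p\big(\tfrac{22}3-8L-L^2\big)+p^2\big(\tfrac32L^2-\tfrac34L\big).\tag{4.3}$$

### Five lines

We insert the subtractions (2.35)–(2.45) of [13] into the bubble identity. The poles cancel and leave

$$\begin{aligned}
[2a\partial_a+(a+b-s)\partial_b]G={}&G-\partial_bE(a,b,c,d)+(\ln b-2)I(s,c,d)\\
&-A(c)-A(d)-\tfrac14A(b)+\tfrac43(a+b+c+d)-\tfrac23s .
\end{aligned}\tag{4.4}$$

Dimensional analysis adds

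$$sK+\sum_zz\,\partial_zG=G-I(s,a,b)-I(s,c,d)-s-\sum_z[A(z)-2z],\tag{4.5}$$

where $z$ runs over $a,b,c,d$. For our three mass assignments these relations become

$$\begin{aligned}
\tfrac r2G_a'-G_a&=\Delta\Theta+3\lambda(L-2)-\tfrac52L+\tfrac{58}3-p(L^2+L-7),\\
\tfrac r4G_b'-G_b&=(L-2)rj+\tfrac12L^3-L^2-\tfrac52L+\tfrac{13}3+p(2L^2-12L+22),\\
rpG_c'-G_c&=-(4p+2)\Delta\Theta-(2+4pL)rj+15-L^2\\
&\quad-p\big(2L^3-4L^2+20L-\tfrac{59}3\big)+p^2\big(4L^3-12L^2+20L-\tfrac{28}3\big).
\end{aligned}$$

The homogeneous solutions are $\sqrt r$, $r$ and $r/p$. Regularity excludes the first, and $G_b(1)=G_c(1)=G_0$ fixes the other two. The solutions are

$$\begin{aligned}
G_a&=-(p+\tfrac12)\Theta+r(m+2j)+3\lambda(2-L)+L^2-\tfrac{52}3-p(3L^2-11L+15),\\
G_b&=r[2k+(4-2L)j]-\tfrac23L^3+2L^2-\tfrac73+p(\tfrac23L^3-6L^2+22L-30),\\
G_c&=(p+2)\Theta+r[W/p+(4-2L)j]+2L^2-15+p(L^3-5L^2+15L-\tfrac{52}3).
\end{aligned}\tag{4.6}$$

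The equality $G_a(1)=G_0$ implies $m(1)=13\zeta_3/3$. Equations (4.4) and (4.5) then give algebraically

$$\begin{aligned}
K_a&=\tfrac12\Theta-\tfrac13(2p+1)m-j-\lambda(1+L)+\tfrac12L^2+\tfrac53,\\
K_b&=-2k+(2L-2-4pL)j-\tfrac23L^3+L^2+\tfrac53,\\
K_c&=\frac{1-2p}{p^2}W-\Theta+\frac{2(1-L)j-L^2}{p}+(2L-4)j-L^2+\tfrac53 .
\end{aligned}\tag{4.7}$$

### Six lines

Differentiating one pion line inside a bubble gives $g_a=G_a'/2$, $g_b=G_b'/4$ and $g_c=(G_c'-K_c)/2$. Their subdivergences are equal and cancel in differences.

We apply the triangle rule to the pion loop of $T_3$ and to a $\sigma\pi\pi$ loop of $T_4$. In the second case dimensional analysis eliminates the differentiated sigma line. The overall pole $2\zeta_3/e$ supplies a constant, and

$$(1-3p)T_3'=3(2\zeta_3+g_c-g_a),\qquad(1-2p)T_4'=4(\zeta_3+g_b-g_c).$$

Hence $\mathcal T(1)=0$ and

$$\mathcal T'=12\,\frac{2\zeta_3+W/p+\frac32\Theta-m-3Lj+\frac12L^3}{1-3p}+4\,\frac{\zeta_3+2k+2Lj-\frac13L^3-W/p-\Theta}{1-2p}.\tag{4.8}$$

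The second numerator must vanish at $p=1/2$. It does, since there $k=\frac7{48}\zeta_3$ and $\Theta=\frac{53}{12}\zeta_3+\frac13\ln^32$. This condition was not imposed, so it checks (4.6) and (4.7).

At $p=0$ the tetrahedra are Broadhurst's one-mass integrals [18]:

$$\mathcal T_0\equiv\mathcal T(0)=4V_{3S}+V_{2N}-5V_6=\tfrac{73}2\zeta_4+3\lambda^2+32\sum_{a>b>0}\frac{(-1)^{a+b}}{a^3b}=39.85319 .$$

## 5 The symmetric phase

Expanding (3.2) as $V_3=\sum_kv_k\Delta^k$, we find

$$\begin{aligned}
v_0&=\tfrac{N(N+2)}{192},\\
v_1&=(n+3)\Big[-\tfrac{3n^2+265n+1773}{48}+\tfrac{3(5n+39)}8\lambda+\tfrac{3(n+9)}4\zeta_3\Big],\\
v_2&=-\tfrac{n^3}{32}+\tfrac{13n^2}8+\tfrac{997n}{96}+\tfrac{135}{16}-\tfrac{9n^2+70n+81}8\lambda-\tfrac{27n^2+224n+243}{24}\zeta_3,\\
v_3&=n\Big[\tfrac{2n^2+41n+237}{48}-\tfrac{n+79}{48}\lambda-\tfrac{17}6\zeta_3\Big].
\end{aligned}$$

We insert this in (2.4) and match to $h=\chi_0t^\gamma+\chi_1t^{\gamma-2\beta}w+\chi_2t^{\gamma-4\beta}w^2+\dots$. The result is

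$$\begin{aligned}
\frac{\chi_0-1}{N+2}={}&-\tfrac u2+\tfrac{7-N-6\lambda}4u^2+\Big[-\tfrac{3N^2+95N+1030}{48}+\tfrac{3(N+5)}2\lambda+\tfrac{3(N+8)}4(2\zeta_3-\lambda_1)\Big]u^3,\\
\chi_1-1={}&\Big[\tfrac{28-N^2}4-(5N+22)\lambda\Big]u^2-\Big[\tfrac{9N^3-96N^2+380N+3136}{48}\\
&+\tfrac{5N^2-14N-72}2\lambda+\tfrac{(N+8)(5N+22)}2\lambda_1-\tfrac{100N+386}3\zeta_3\Big]u^3 .
\end{aligned}\tag{5.1}$$

The next coefficient determines the universal six-point coupling $r_6=\frac{10}3\chi_0\chi_2/\chi_1^2$:

$$\begin{aligned}
\tfrac3{10}r_6={}&\tfrac{N+26}4u+\Big[4n\lambda-\tfrac{33N+210}4\Big]u^2+\Big[\tfrac{13636+3316N-23N^2}{32}\\
&+\tfrac{9N^2-64N-188}2\lambda+2n(N+8)\lambda_1+(67N+662)\zeta_3\Big]u^3 .
\end{aligned}\tag{5.2}$$

After conversion to $\epsilon$, this reproduces the third order coefficient of Pelissetto and Vicari [9] for every $N$. Their constants $Q_1+\gamma_E\lambda$ and $Q_2$ agree numerically with $\lambda_1$ and $\zeta_3/3$.

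## 6 Goldstone bosons and the coexistence curve

### Expansion at small pion mass

Write $j=\sum_kp^kJ_k(L)$. The known integral $I(1,0,0)$ and Eq. (4.1) give

$$J_0=\tfrac12L^2+\zeta_2,\qquad(k+\partial_L)J_k=(4k-2+4\partial_L)J_{k-1}.$$

The other functions follow in the same way from their differential equations. Their leading terms are

$$j_1\simeq-\tfrac12L^3-\zeta_3,\qquad k\simeq\tfrac16L^3+\zeta_2L+\tfrac13\zeta_3,\qquad m\simeq-3\lambda L+\tau .$$

Integrating (4.2) down from $p=1/4$ gives

$$\tau=\frac34\int_0^1\frac{\ln^2[s(1-s)]}{1-s+s^2}\,ds=\frac{2\pi^3}{9\sqrt3}.$$

Substitution in (3.2) gives $16V_3=a_0+a_1p+a_2p^2+\dots$, with

$$\begin{aligned}
a_0={}&-\tfrac{6551}4+540\lambda+162\zeta_3-n^2(3+10\zeta_2+2\zeta_3)\\
&+n\big[9L-\tfrac{1201}4+54\lambda-72\zeta_2-18\tau+32\zeta_3-2\mathcal T_0\big],\\
a_1={}&1503-378\lambda+n^2\big[-6L^2+(21+6\zeta_2)L-\tfrac{89}3+14\zeta_2+8\zeta_3\big]\\
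&+n\big[(129-90\lambda)L+\tfrac{148}3+162\lambda+\tfrac{574}3\zeta_2+48\tau-176\zeta_3+4\mathcal T_0\big],\\
a_2={}&135-162(\lambda+\zeta_3)+n^3L(L-1)^2\\
&+n^2\big[-4L^2+(\tfrac{15}2-18\zeta_2)L+\tfrac94+30\zeta_2-6\zeta_3\big]\\
&+n\big[18L^2+(\tfrac{151}2+18\lambda-4\zeta_2)L-\tfrac{215}6-144\lambda+38\zeta_2-6\tau+72\zeta_3-2\mathcal T_0\big].
\end{aligned}$$

We add (3.1) and eliminate $e$ by (2.1). Equation (2.4) becomes $y=p+Y(p)$, where $Y=uy_1+u^2y_2+u^3y_3$ and

$$\begin{aligned}
2y_1={}&-3+p(nL-n-9)+9p^2,\\
8y_2={}&117-90\lambda+n(9+6\zeta_2-6L)\\
&+p\big[135+54\lambda+n(27-18\zeta_2-4L-9L^2)+n^2(L^2-2)\big]\\
&-p^2\big[216+n(6L^2+15+12\zeta_2)\big]+\dots,\\
16y_3={}&9n/p+z_0+z_1p+\dots
\end{aligned}\tag{6.1}$$

The last two coefficients are

$$\begin{aligned}
z_0={}&-2424+594\lambda-810\lambda_1+1944\zeta_3\\
&+n\big[27L^2+(129-90\lambda)L-\tfrac{1076}3+72\lambda-90\lambda_1-\tfrac{74}3\zeta_2-60\tau+142\zeta_3-8\mathcal T_0\big]\\
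&+n^2\big[-3L^2+(3+6\zeta_2)L+\tfrac{67}3-8\zeta_2-10\zeta_3\big],\\
z_1={}&-2322-162\lambda+486\lambda_1-6156\zeta_3\\
&+n\big[27L^3+156L^2+(28-234\lambda-8\zeta_2)L-\tfrac{3697}6\\
&\qquad+702\lambda+54\lambda_1+286\zeta_2+132\tau-1302\zeta_3+8\mathcal T_0\big]\\
&+n^2\big[-12L^3+12L^2+(8-18\zeta_2)L-16+2\zeta_2+30\zeta_3\big]\\
&+n^3\big[\tfrac13L^3+L^2-2L-1\big].
\end{aligned}$$

### Cancellation of the divergences

The pole and the logarithms in (6.1) arise because $p$ is the tree-level pion mass. The appropriate variable is $y$, which is proportional to the full inverse transverse susceptibility. This is the idea behind the Goldstone resummations of [19, 20]. Lagrange inversion implements it:

$$p(y)=y-Y+\tfrac12(Y^2)'-\tfrac16(Y^3)'',\tag{6.2}$$

with $Y$ evaluated at $y$. From now on in this section $L=\ln y$.

At order $u^2$, the logarithms $\pm3nL/4$ in the $y^0$ term cancel. At order $u^3$ the right hand side is $-y_3+(y_1y_2)'-(y_1^3)''/6$. Multiplied by 16, its divergent parts are as follows.

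| | $-y_3$ | $(y_1y_2)'$ | $-(y_1^3)''/6$ |
|---|---|---|---|
| $n/y$ | $-9$ | $18$ | $-9$ |
| $nL^2$ | $-27$ | $27$ | $0$ |
| $nL$ | $90\lambda-129$ | $237-90\lambda$ | $-108$ |
| $n^2L^2$ | $3$ | $-9$ | $6$ |
| $n^2L$ | $-3-6\zeta_2$ | $6\zeta_2-3$ | $6$ |

Every row sums to zero, so $p_c=\lim_{y\to0}p(y)$ exists through three loops.

In the term linear in $y$, denote the coefficient of $L$ by $-\Xi$. The higher logarithms in (6.2) are

$$\Big[\tfrac{n(n+9)}8u^2+\tfrac{n(n^2+7n+42)}{16}u^3\Big]L^2-\tfrac{n(n+9)^2}{48}u^3L^3 .$$

By (2.1) and (6.5) below, this equals $\Xi(eL^2/2-e^2L^3/6)$. The logarithms therefore exponentiate:

$$p=p_c+y\Big[C+\Xi\,\frac{y^{-e}-1}{e}\Big]+O(y^2\times\text{logarithms}).\tag{6.3}$$

The constants are

$$\begin{aligned}
p_c={}&\tfrac32u+\tfrac{90\lambda-63-n(9+6\zeta_2)}8u^2+\tfrac{u^3}{16}\Big\{1290+54\lambda+810\lambda_1-1944\zeta_3\\
&+n\big[\tfrac{626}3-72\lambda+90\lambda_1+\tfrac{74}3\zeta_2+60\tau-142\zeta_3+8\mathcal T_0\big]+n^2\big[8\zeta_2+10\zeta_3-\tfrac{49}3\big]\Big\},
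\end{aligned}\tag{6.4}$$

$$\begin{aligned}
\Xi={}&\tfrac n2u+\tfrac{n(n+16)}4u^2+\tfrac n8\big[n^2+(9\zeta_2-14)n-121-171\lambda-4\zeta_2\big]u^3,\\
C={}&1+\tfrac{n+9}2u+\tfrac{2n^2+(18\zeta_2-9)n-81-54\lambda}8u^2\\
&+\tfrac{u^3}{16}\Big\{1836-2430\lambda-486\lambda_1+6156\zeta_3+n^2(11+16\zeta_2-30\zeta_3)+2n^3\\
&\qquad+n\big[\tfrac{1537}6-756\lambda-54\lambda_1+218\zeta_2-132\tau+1302\zeta_3-8\mathcal T_0\big]\Big\}.
\end{aligned}\tag{6.5}$$

Equation (6.4) completes the scaling function (2.5).

### The Goldstone singularity

Linearizing (2.5) at $p_c$ gives the form predicted by Wallace and Zia [19],

$$1+x=c_1f+c_2f^{1-\epsilon/2}+\dots\tag{6.6}$$

Define $\Delta_c=1-p_c$, $\rho=1-\frac32(1-2\beta)\Delta_c$ and $\kappa=\rho\,h(\frac13)(\frac32\Delta_c)^{\gamma/2\beta}$, so that $y\simeq\kappa f$. With $Z=\kappa\rho/[\beta\Delta_c(1-3p_c)]$,

$$c_2=\frac{Z\,\Xi\,\kappa^{-e}}{e},\qquad c_1+c_2=Z\Big[C+\Xi\,\frac{\kappa^{-e}-1}{e}\Big].\tag{6.7}$$

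Three loops determine $c_1+c_2$ through $O(\epsilon^3)$. Because of the factor $1/e$, they determine $c_2$ through $O(\epsilon^2)$.

## 7 Critical isotherm and universal amplitudes

At $p=1/3$ one has

$$j=2\lambda,\qquad k=-\tfrac59\zeta_3,\qquad j_1=\lambda\ln3-\lambda_1-\tau,\qquad\Theta=5.197169 .$$

Regularity of (4.8) gives $m=\frac{38}3\zeta_3+\frac12\ln^33-\frac32\Theta$.

Only $\mathcal T(1/3)$ needs a numerical integration. The differential equations generate the Taylor series

$$\begin{aligned}
-d\mathcal T/dL={}&16\zeta_3+5.850425L-0.160551L^2-0.181668L^3\\
&+0.011412L^4+0.005818L^5-0.000588L^6+\dots
\end{aligned}$$

At the end point $L=-\ln3$ this polynomial differs from (4.8) by less than $4\cdot10^{-4}$. Integration gives $\mathcal T(1/3)\simeq17.596$. Therefore

$$\begin{aligned}
18U(\tfrac13)={}&1-(6.75+1.29931n)u+(7.16975+6.35644n+0.10070n^2)u^2\\
&+(153.429-11.622n+1.935n^2+0.1974n^3)u^3,\\
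3U'(\tfrac13)={}&1-1.04931nu-(8.96431+7.73154n+0.09913n^2)u^2\\
&+(15.588+71.589n+7.752n^2+0.1226n^3)u^3 .
\end{aligned}\tag{7.1}$$

The standard amplitude ratios describe $f$ at large $x$:

$$f=R_\chi^{-1}x^\gamma\big[1+\tfrac16R_4^+x^{-2\beta}+\dots\big].$$

The squared amplitude of the spontaneous magnetization is $B^2=\frac12\Delta_c[(1-3p_c)/2]^{-2\beta}$. Hence

$$R_4^+=\frac{6\chi_1B^2}{\chi_0},\qquad R_\chi=\frac{h(1/3)}{\chi_0}(3B^2)^{\gamma/2\beta}.\tag{7.2}$$

At $t=0$, Eq. (2.2) implies $U\propto w^{(2-\alpha)/2\beta}$ and $\partial_tU\propto w^{(1-\alpha)/2\beta}$. With all functions taken at $p=1/3$,

$$h=\frac{3(2-\alpha)U}{2\beta},\qquad f'(0)=\frac{(1-\alpha)(2U'+h)}{3(2-\alpha)U}\,(3B^2)^{-1/2\beta}.\tag{7.3}$$

Inserting (5.1) and (6.4) gives the closed form

$$\begin{aligned}
\ln\frac{2^{1-2\beta}R_4^+}{6}={}&\tfrac{N+8}2u+\Big[\tfrac{N^2-24N-112}8-\tfrac n2(7\lambda+3\zeta_2)\Big]u^2\\
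&+\Big[\tfrac{2N^3+93N^2+2438N+7592}{48}-\tfrac{13N^2+38N-294}4\lambda-\tfrac{3N^2+23N+1432}{12}\zeta_3\\
&\quad+n\Big(\tfrac{6N-1}6\zeta_2-\tfrac{7(N+8)}4\lambda_1+\tfrac{15}2\tau+\mathcal T_0\Big)\Big]u^3 .
\end{aligned}\tag{7.4}$$

Using also (6.7) and (7.1),

$$\begin{aligned}
\ln R_\chi&=2.86431u-(4.2965+4.8886n)u^2+(132.18+55.33n-0.840n^2)u^3,\\
\ln[f'(0)/\gamma]&=-1.21640u+(3.6492+4.0249n)u^2-(48.24+32.23n+1.871n^2)u^3,\\
\ln(c_1+c_2)&=0.32459u+(0.6381-0.8379n)u^2-(4.94-1.11n-2.745n^2)u^3,\\
\ln[\epsilon c_2/(nu)]&=6.94376u-(63.833+6.026n)u^2+O(u^3).
\end{aligned}\tag{7.5}$$

Two limits test these series.

- **$N\to\infty$.** The exact result is $f=(1+x)^\gamma$ with $\gamma=1/(1-e)$. Accordingly, the terms $(nu)^k$ of (5.1) and (7.1) have canceled in (7.5), and (7.4) tends to $-\ln(1-e)$.
- **$N=1$.** The known third order result [8] is $t=R(1-\theta^2)$, $M\propto R^\beta\theta$ and $H\propto R^{\beta\delta}\theta(1-q\theta^2)(1+c\theta^2)$. Here $q=\frac23(1+\epsilon^2/12)$ and $c=\epsilon^3(1+2\lambda-4\zeta_3)/72$. It reproduces (7.4) and the first three lines of (7.5) at $n=0$.

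## 8 Critical behavior near the chiral phase transition

For $N=4$, Eq. (2.1) gives $u=v+6.5v^2-40.736v^3$ with $v=\epsilon/12$. We obtain

$$\begin{aligned}
R_\chi&=1+0.2387\epsilon+0.0261\epsilon^2-0.0403\epsilon^3,\\
R_4^+&=3\cdot2^{2\beta}\,(1+0.5\epsilon+0.0923\epsilon^2-0.1340\epsilon^3),\\
f'(0)&=\gamma\,(1-0.1014\epsilon+0.0594\epsilon^2+0.0477\epsilon^3),\\
c_2&=0.25+0.2801\epsilon-0.0144\epsilon^2 .
\end{aligned}\tag{8.1}$$

In QCD, $R_\chi$ and $R_4^+$ govern the terms of the condensate that are linear and cubic in the quark mass above $T_c$. The slope $f'(0)$ fixes its temperature derivative at $T_c$. The amplitude $c_2$ fixes the square root mass dependence below $T_c$. Conversion to physical units requires $T_c$ and two non-universal amplitudes, such as those computed in [2].

The table lists the partial sums at $\epsilon=1$. In the prefactors we use $\beta=0.388$ and $\gamma=1.471$ [5].

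| | one loop | two loops | three loops | $d=3$ estimate |
|---|---|---|---|---|
| $f'(0)$ | 1.32 | 1.41 | 1.48 | 1.50(8) [5] |
| $R_4^+$ | 7.71 | 8.18 | 7.49 | 7.6(4) [5] |
| $R_\chi$ | 1.239 | 1.265 | 1.224 | 1.12(11) [5] |
| $c_2$ | 0.25 | 0.53 | 0.52 | 0.674(8) [4] |

The three-loop term moves the first three quantities towards the estimates of [5] and inside their errors. It does not improve $c_2$, and $R_\chi$ remains 9% above the Monte Carlo value 1.126(9) quoted in [5]. These are unresummed asymptotic series without an error bound at $\epsilon=1$. As numerical estimates in three dimensions they do not supersede [4, 6].

## 9 Conclusions

1. The universal $O(N)$ equation of state is determined through $O(\epsilon^3)$ from the symmetric phase to the coexistence curve. For $N>1$ this is one order beyond [3]. It involves no truncation of the effective action, and so provides a three-loop test for flow equation approximations such as that of [2].

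2. The Goldstone divergences cancel once the equation of state is inverted. The logarithms in the leading correction sum to the power $f^{1-\epsilon/2}$ through three loops.

3. The series (7.4) and (7.5) add one order to the amplitudes that control the chiral condensate near $T_c$. The calculation reproduces the known third order results for $N=1$, for $N=\infty$, and for $r_6$ at all $N$.

## References

[1] R. D. Pisarski and F. Wilczek, Phys. Rev. D 29 (1984) 338.

[2] D.-U. Jungnickel and C. Wetterich, hep-ph/9710397.

[3] E. Brézin, D. J. Wallace and K. G. Wilson, Phys. Rev. B 7 (1973) 232.

[4] J. Engels and T. Mendes, hep-lat/9911028; J. Engels and F. Karsch, arXiv:1105.0584.

[5] F. Parisen Toldin, A. Pelissetto and E. Vicari, hep-ph/0305264.

[6] G. De Polsi, G. Hernández-Chifflet and N. Wschebor, arXiv:2109.14731.

[7] E. Brézin and D. J. Wallace, Phys. Rev. B 7 (1973) 1967.

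[8] D. J. Wallace and R. K. P. Zia, J. Phys. C 7 (1974) 3480; J. F. Nicoll and P. C. Albright, Phys. Rev. B 31 (1985) 4576; R. Guida and J. Zinn-Justin, hep-th/9610223.

[9] A. Pelissetto and E. Vicari, cond-mat/9911452.

[10] M. Strösser, S. A. Larin and V. Dohm, cond-mat/9806103.

[11] S. P. Martin, arXiv:1709.02397.

[12] B. A. Kniehl, A. F. Pikelner and O. L. Veretin, arXiv:1810.07476.

[13] S. P. Martin and D. G. Robertson, arXiv:1610.07720.

[14] H. Kleinert and V. Schulte-Frohlinde, *Critical Properties of φ⁴-Theories* (World Scientific, 2001).

[15] B. Kastening, hep-ph/9710346.

[16] P. Schofield, Phys. Rev. Lett. 22 (1969) 606; B. D. Josephson, J. Phys. C 2 (1969) 1113.

[17] K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B 192 (1981) 159; A. V. Kotikov, Phys. Lett. B 254 (1991) 158.

[18] D. J. Broadhurst, hep-th/9803091.

[19] D. J. Wallace and R. K. P. Zia, Phys. Rev. B 12 (1975) 5340; I. D. Lawrie, J. Phys. A 14 (1981) 2489.

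[20] S. P. Martin, arXiv:1406.2355; J. Elias-Miró, J. R. Espinosa and T. Konstandin, arXiv:1406.2652.
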